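\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Ulrich bundles of bounded rank on double covers]{Ulrich bundles of bounded rank on double covers of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every double cover of $\PP^n$ ($n\geq 3$) carries an Ulrich bundle of rank $2^{2^{n-1}-1}$ invariant under the covering involution, whatever the degree of the branch locus. For $n=3$ this rank is eight, and we prove that it is the least rank of an invariant Ulrich bundle on a general complex double solid of branch degree at least $18$. In characteristic $p>2$, we lower the rank on smooth double covers to at most $(2pn)^n\,n!$. In large degree, every Ulrich bundle on a general double cover has rank greater than $2^{n-2}$.
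\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to\PP^n$ be a finite surjective morphism. A vector bundle on $X$ is called Ulrich if its direct image under $\pi$ is trivial. Eisenbud and Schreyer \cite{ESW} asked whether such bundles always exist, and how small their rank can be. The first question has recently been answered negatively by Anghel \cite{An}. The second is open for most of the varieties on which existence is known. We refer to \cite{B18} for an introduction to the subject.

In this article, $\pi$ is a double cover given by an equation $t^2=F$, where $F$ is a nonzero form of degree $2d$. The ground field $k$ is algebraically closed of characteristic different from two. Mohan Kumar, Narayanan and Parameswaran \cite{MNP} proved that every smooth complex double cover carries an Ulrich bundle. For $n=2$ they obtained rank two, see also \cite{ST} for general double planes. For $n\geq3$ they obtained the bound
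$$2^{\lfloor N/2\rfloor+1},\qquad N=\binom{n+d}{n}-1,$$
and they left the minimal rank open. Existence was extended to cyclic covers in \cite{PP} and to divisorial covers by Vacca \cite{V1,V2}, who bounds the rank in terms of the number of products needed to write the equation. Vacca also showed that a general complex double solid with $d\geq2$ has an Ulrich bundle of rank two exactly when $d\leq4$.

Our first result, proved in \S\,\ref{sec:existence}, removes the dependence on $d$. We call a sheaf $E$ on $X$ \emph{invariant} if $\iota^*E\simeq E$, where $\iota$ is the covering involution.

\begin{thm}\label{main}
Every double cover of $\PP^n$ with $n\geq3$, smooth or not, admits an invariant Ulrich bundle of rank $2^{2^{n-1}-1}$.
\end{thm}

For $n=2$ the same formula gives the rank two found in \cite{MNP}. For $n=3$ it gives eight, whereas the bound of \cite{MNP} is $2^{110}$ already for $d=9$. In \S\,\ref{sec:solids} we show that Theorem \ref{main} is sharp for $n=3$.

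\begin{thm}\label{solid}
Let $X$ be a general complex double cover of $\PP^3$ branched along a surface of degree $2d$.
\begin{enumerate}
\item If $d\geq9$, the least rank of an invariant Ulrich bundle on $X$ is eight.
\item If $d\geq5$, every Ulrich bundle on $X$ has rank at least four.
\end{enumerate}
\end{thm}

The proof uses Pl\"ucker coordinates to find the shape of $F$ when a bundle of smaller rank exists. The new cases are rank three and invariant rank six. Both are governed by the quartic invariant of $\Lambda^3\CC^6$.

The bundles of Theorem \ref{main} are pulled back from quadrics. In \S\,\ref{sec:lower} we show that this method cannot do better in any dimension, and that no method can avoid exponential growth in $n$.

\begin{thm}\label{lower}
Let $n\geq3$ and suppose that
\begin{equation}\label{large}
(2^n-1)\binom{n+d}{n}<\binom{n+2d}{n},
\end{equation}
which holds for all large $d$. Let $E$ be an Ulrich bundle of rank $r$ on a general double cover of $\PP^n$ of branch degree $2d$. Then $r>2^{n-2}$. If $E$ is invariant, then $r\geq2^{n-1}$. If $E$ is pulled back from a quadric, then $r$ is divisible by $2^{2^{n-1}-1}$.
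\end{thm}

In positive characteristic one can go far below the rank given by quadrics.

\begin{thm}\label{charp}
Suppose that $k$ has characteristic $p>2$. Let $n\geq3$ and let $q$ be the least power of $p$ with $q\geq n$. Then every smooth double cover of $\PP^n$ admits an invariant Ulrich bundle of rank $(2q)^n\,n!<(2pn)^n\,n!$.
\end{thm}

Thus, for fixed $p$, the best bound independent of $d$ lies between $2^{n-2}$ and $2^{O(n\log n)}$.

Theorem \ref{main} rests on writing $F$ as a sum of $2^{n-1}$ products, or equivalently of $2^n$ squares. Fr\"oberg, Ottaviani and Shapiro \cite{FOS} proved that a general complex form is a sum of $2^n$ squares, and that this is sharp for large $d$. They also proved that every complex form is a sum of $2^n$ products. The latter result already leads to a rank independent of $d$, namely $2^{2^n-1}$, although this does not seem to have been noted. Bounds valid for all complex forms are the subject of the recent preprint \cite{U}. We claim no priority for the statement that every complex form is a sum of $2^n$ squares, which implies Theorem \ref{main} for smooth complex $X$. The proof in \S\,\ref{sec:forms} is independent of these works. It is valid in positive characteristic, and it produces forms without common zeros, which we need when $X$ is singular.

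We do not determine the minimal rank of arbitrary Ulrich bundles. For a general complex double solid with $d\geq5$ our results place it between four and eight. For large $n$ in characteristic zero, the gap between Theorems \ref{main} and \ref{lower} remains wide.

\section{Preliminaries}

\subsection{Ulrich sheaves and matrices}
Let $S=k[x_0,\ldots,x_n]$ and $0\neq F\in S_{2d}$, with $d\geq1$. Let $\pi:X\to\PP^n$ be the double cover $t^2=F$ and let $B=(F=0)$ be its branch locus. We put $\OO_X(1)=\pi^*\OO_{\PP^n}(1)$, so that $H^0(\OO_X(m))=S_m\oplus tS_{m-d}$.

\begin{defn}
A coherent sheaf $E$ on $X$ is \emph{Ulrich of rank} $r\geq1$ if $\pi_*E\simeq\OO_{\PP^n}^{2r}$. It is an \emph{Ulrich bundle} if it is also locally free.
\end{defn}

An Ulrich sheaf is maximal Cohen--Macaulay, and so it is locally free when $X$ is smooth. We use the following form of the usual correspondence with matrix factorizations, cf.\ \cite{B00,V2}.

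\begin{lemma}\label{matrix}
Ulrich sheaves of rank $r$ on $X$ correspond to conjugacy classes of $2r\times2r$ matrices $A$ with entries in $S_d$ and $A^2=F\cdot\Id$. The sheaf is invariant if and only if $A$ is conjugate to
$$\begin{bmatrix}0&\varphi\\ \psi&0\end{bmatrix},$$
where $\varphi,\psi$ are $r\times r$ matrices with $\varphi\psi=\psi\varphi=F\cdot\Id$.
\end{lemma}

\begin{proof}
Since $\pi$ is affine, $E$ is the same as $\pi_*E$ together with the action of $t$, which is the matrix $A$. The sheaf $\iota^*E$ corresponds to $-A$. A matrix in the above block form is conjugate to its negative.

Conversely, suppose that $CAC^{-1}=-A$ with $C$ constant. The invertible matrix $C^2$ commutes with $A$, and has a square root $D$ which is a polynomial in $C^2$. Then $CD^{-1}$ is an involution anticommuting with $A$. Its two eigenspaces are exchanged by $A$, and they have the same dimension because $\det A\neq0$.
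\end{proof}

We say that $E$ is \emph{pulled back from a quadric} if $A=\sum f_iA_i$, where $f_i\in S_d$ and the constant matrices $A_i$ satisfy $(\sum y_iA_i)^2=Q(y)\cdot\Id$ for some quadratic form $Q$. This means that $E$ is the pull back of an Ulrich sheaf on the quadric $t^2=Q(y)$, as in \cite[\S 5]{MNP}. The next lemma is the standard Clifford construction.

\begin{lemma}\label{clifford}
If $F=\sum_{i=1}^sF_iG_i$ with $F_i,G_i\in S_d$, then $X$ admits an invariant Ulrich sheaf of rank $2^{s-1}$. It is locally free if the forms $F_i,G_i$ have no common zero.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_s$ be a basis of $k^s$. On the exterior algebra $\Lambda k^s$, let $\epsilon_i$ be multiplication by $e_i$ and let $\partial_i$ be contraction with $e_i^*$. Then $A=\sum(F_i\epsilon_i+G_i\partial_i)$ satisfies $A^2=F\cdot\Id$, and it exchanges the even and odd parts. This gives the first assertion.

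Let $W=\Lambda\langle e_2,\ldots,e_s\rangle$. For $w\in W$ we have $Aw\equiv F_1\,e_1\wedge w$ modulo $W\otimes S$. Hence, where $F_1\neq0$, a basis of $W$ together with its image under $A$ is a frame of $\pi_*E$. So $E$ is locally free there. Where $G_1\neq0$ we use $e_1\wedge W$ in place of $W$, and the other indices are treated in the same way.
\end{proof}

\subsection{Trivectors in dimension six}\label{trivectors}
We recall some classical facts, for which we follow Hitchin \cite[\S 2]{Hi}. Let $V=\CC^6$ and identify $\Lambda^6V$ with $\CC$. For $\xi\in\Lambda^3V$, define $K_\xi\in\mathrm{End}\,V$ by
\begin{equation}\label{K}
\theta(K_\xi v)=v\wedge(\theta\lrcorner\,\xi)\wedge\xi\qquad(v\in V,\ \theta\in V^*).
\end{equation}
Then $K_\xi$ is traceless and $K_\xi^2=\lambda(\xi)\cdot\Id$, where $\lambda$ is a quartic form. The entries of $K_\xi$ span the Pl\"ucker quadrics, so $K_\xi=0$ if and only if $\xi$ is decomposable.

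If $\alpha$ and $\beta$ are decomposable, then
\begin{equation}\label{lambda}
\lambda(\alpha+\beta)=(\alpha\wedge\beta)^2.
\end{equation}
Every $\xi$ with $\lambda(\xi)\neq0$ is such a sum. In that case $K_\xi$ acts by the scalar $\alpha\wedge\beta$ on the $3$-plane of $\alpha$, and by its negative on the $3$-plane of $\beta$.

\section{Polynomial expression of the branch locus}\label{sec:forms}

Call a vector of forms of degree $j$ \emph{full} if the ideal generated by its entries contains all forms of degree $2j$. A full vector vanishes nowhere on projective space. The aim of this section is the following.

\begin{thm}\label{products}
Let $n\geq3$ and $s=2^{n-1}$. Every $F\in S_{2d}$ can be written as $F=\sum_{i=1}^sF_iG_i$, where $(F_1,\ldots,F_s,G_1,\ldots,G_s)\in S_d^{2s}$ is full.
\end{thm}

It will be enough to treat $F=0$. We do so by induction on both the degree and the number of variables, and the induction carries the following data.

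\begin{defn}
A \emph{chain of size $m$} over a polynomial ring is a sequence $u_0,u_1,\ldots$, where $u_j$ is a full column vector of $m$ forms of degree $j$, such that for each $j\geq1$ we have $u_j=N_ju_{j-1}$ for a skew-symmetric matrix $N_j$ of linear forms.
\end{defn}

\begin{lemma}\label{base}
There is a chain of size four over $R=k[x_0,x_1,x_2]$.
\end{lemma}

\begin{proof}
Put
$$M=\begin{bmatrix}x_0&x_1\\x_1&x_2\end{bmatrix},\qquad N=\begin{bmatrix}0&M\\-M&0\end{bmatrix},\qquad Q=\det M.$$
The matrix $N$ is skew-symmetric, and it has rank two at each point of the conic $C=(Q=0)$.

Take for $u_0$ any nonzero constant vector, and suppose that $u_{j-1}$ has been constructed. For $z\in C$ we have $u_{j-1}(z)\neq0$, so the condition $N(z)\,g\,u_{j-1}(z)=0$ on $g\in\mathrm{GL}_4(k)$ has codimension two. Since $C$ is a curve, we can choose $g$ such that $Nw$ vanishes nowhere on $C$, where $w=gu_{j-1}$. Put $N_j=g^TNg$ and $u_j=N_ju_{j-1}$. The entries of $u_j$ and those of $Nw$ generate the same ideal $I$. We must show that $I\supset R_{2j}$.

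Multiplying by the adjugate of $M$, we see that the entries of $Qw$ lie in $I$. Since $w$ is full, $I$ contains $QR_{2j-2}$. Now parametrize $C$ by $(\sigma^2,\sigma\tau,\tau^2)$, which identifies $(R/Q)_e$ with $k[\sigma,\tau]_{2e}$. The entries of $Nw$ become $\sigma b,\tau b,-\sigma a,-\tau a$, where
$$a=\sigma w_1+\tau w_2,\qquad b=\sigma w_3+\tau w_4.$$
So the image of $I_{2j}$ is the part of degree $4j$ of the ideal $(a,b)$. The binary forms $a,b$ have degree $2j-1$ and no common zero. Hence they generate all forms of degree at least $4j-3$, and $I\supset R_{2j}$.
\end{proof}

\begin{lemma}\label{step}
Let $(u_j)$ be a chain of size $m$ over a polynomial ring $R$, with matrices $N_j$. Over $R'=R[x]$, define
$$v_{-1}=0,\qquad v_0=u_0,\qquad v_j=N_jv_{j-1}-x^2v_{j-2}.$$
Then the vectors $U_j=(xv_{j-1},v_j)$ form a chain of size $2m$, and $v_{j-1}^Tv_j=0$ for all $j\geq0$.
\end{lemma}

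\begin{proof}
Since $N_j$ is skew-symmetric, $v_{j-1}^Tv_j=-x^2v_{j-2}^Tv_{j-1}$, which vanishes by induction. Also
$$U_j=\begin{bmatrix}0&x\,\Id\\-x\,\Id&N_j\end{bmatrix}U_{j-1},$$
and this matrix is skew-symmetric with linear entries.

It remains to show that $U_j$ is full. This is clear for $j=0$. Let $j\geq1$ and let $I$ be the ideal generated by the entries of $U_j$. From
$$x^3v_{j-2}=N_j(xv_{j-1})-xv_j$$
we see that $I$ contains the entries of $x^2U_{j-1}$. By induction, $I\supset x^2R'_{2j-2}$.

Next, $v_i\equiv u_i$ modulo $x$ for all $i\geq0$. The entries of $u_{j-1}$ generate $R_{2j-1}$, and those of $xv_{j-1}$ lie in $I$. Therefore $I\supset xR'_{2j-1}$. Finally, the entries of $u_j$ generate $R_{2j}$, and those of $v_j$ lie in $I$. Therefore $I\supset R'_{2j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
By Lemmas \ref{base} and \ref{step}, there is a chain of size $s=2^{n-1}$ over $k[x_0,\ldots,x_{n-1}]$. Apply Lemma \ref{step} once more, with $x=x_n$. We obtain a full vector $U_d=(a,b)\in S_d^s\times S_d^s$ with $a^Tb=0$.

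Consider the morphism
$$\Phi:S_d^s\times S_d^s\to S_{2d},\qquad\Phi(a,b)=a^Tb.$$
The image of its differential at $(a,b)$ is the part of degree $2d$ of the ideal generated by the entries of $a$ and $b$. So the full vectors form an open set $\Omega$ on which $\Phi$ is smooth, and $\Phi(\Omega)$ is open. We have just seen that $0\in\Phi(\Omega)$. Moreover $\Phi(\Omega)$ is stable under multiplication by $k^*$, because $\Omega$ is stable and $\Phi$ is homogeneous. Hence $\Phi(\Omega)=S_{2d}$.
\end{proof}

\section{Ulrich bundles of bounded rank}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{products}, $F$ is a sum of $2^{n-1}$ products of forms of degree $d$ having no common zero. Lemma \ref{clifford} gives the required bundle.
\end{proof}

In characteristic $p$, the pull back of $F$ under a small power of Frobenius is a sum of only $n+1$ products. To descend the resulting matrix, we use the known construction of Ulrich bundles on Veronese varieties from $(\PP^1)^n$, cf.\ \cite{ES,B18}. Frobenius direct images were used to construct Ulrich modules by Hanes \cite{Ha}.

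\begin{lemma}\label{frobenius}
Let $k$ have characteristic $p>2$ and let $q\geq n$ be a power of $p$. Then $F(x_0^q,\ldots,x_n^q)=\sum_{i=0}^na_ib_i$ with $a_i,b_i\in S_{qd}$.
\end{lemma}

\begin{proof}
Put $c=\lceil 2d/(n+1)\rceil$ and $e=2d-c$, so that $e\leq nc\leq qc$. Every monomial of degree $2d$ is divisible by some $x_i^c$. Hence $F=\sum x_i^cG_i$ with $G_i\in S_e$. As $k$ is perfect, $G_i(x_0^q,\ldots,x_n^q)=H_i^q$ for some $H_i\in S_e$. Since $q$ is odd and $c+e$ is even, the numbers $(qc\pm e)/2$ are non-negative integers. The forms
$$a_i=x_i^{(qc+e)/2}H_i^{(q-1)/2},\qquad b_i=x_i^{(qc-e)/2}H_i^{(q+1)/2}$$
both have degree $q(c+e)/2=qd$, and $a_ib_i=x_i^{qc}H_i^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Let $f:(\PP^1)^n\to\PP^n$ be the quotient by the symmetric group, followed by the map $(x_i)\mapsto(x_i^q)$. It is finite and flat of degree $n!\,q^n$, and $f^*\OO(1)=\OO(q,\ldots,q)$. Put
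$$L=\OO(q-1,2q-1,\ldots,nq-1).$$
For $1\leq j\leq n$, the line bundle $L\otimes f^*\OO(-j)$ has degree $-1$ on the $j$-th factor, so it has no cohomology. Thus $(f_*L)(-j)$ has no cohomology for $1\leq j\leq n$. By \cite[Proposition 2.1]{ESW}, this means that $f_*L$ is trivial.

By Lemmas \ref{frobenius} and \ref{clifford}, there are square matrices $\varphi,\psi$ of size $2^n$, with entries in $H^0(f^*\OO(d))$, such that $\varphi\psi=\psi\varphi=f^*F\cdot\Id$. Regard them as maps $L^{\oplus2^n}\to L^{\oplus2^n}\otimes f^*\OO(d)$ and apply $f_*$. We get two square matrices of size $2^nn!\,q^n$ with entries in $S_d$, whose product in either order is $F\cdot\Id$. By Lemma \ref{matrix} they define an invariant Ulrich sheaf of that rank. It is locally free since $X$ is smooth.
\end{proof}

\section{Bundles of small rank on double covers of $\PP^3$}\label{sec:solids}

In this section $k=\CC$, $n=3$ and $B$ is smooth. If $\cS\subset\OO^m$ is a subbundle of rank $s$ with $\det\cS=\OO(-l)$, its \emph{Pl\"ucker vector} is the corresponding nowhere vanishing section of $\Lambda^s\CC^m\otimes\OO(l)$.

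\subsection{Bundles of rank at most three}
The rank two case of the next result is due to Vacca \cite{V1,V2}.

\begin{prop}\label{rank3}
Let $E$ be an Ulrich bundle of rank $r\leq3$ on $X$. Then one of the following holds.
\begin{enumerate}
\item $r=2$ and $F$ is a sum of five squares.
\item $r=3$, $d=2e$ and $F=\lambda(\omega)$ for some $\omega\in\Lambda^3\CC^6\otimes S_e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the matrix of $E$. The cokernel of $A-t:\OO_X(-d)^{2r}\to\OO_X^{2r}$ is $E$, so $A-t$ has constant rank $r$ on $X$. Hence $E_\pm=\ker(A\mp t)$ are subbundles of $\OO_X^{2r}$ of rank $r$, and they are exchanged by $\iota$. By the Lefschetz theorem, $\Pic X$ is generated by $\OO_X(1)$, so $\det E_\pm=\OO_X(-l)$ for some $l$. The map $A+t$ induces an isomorphism $\OO_X^{2r}/E_-\simeq E_+(d)$. Taking determinants, we get $2l=rd$.

The Pl\"ucker vectors of $E_\pm$ can be written as
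$$\xi_\pm=\xi\pm t\omega,\qquad \xi\in\Lambda^r\CC^{2r}\otimes S_l,\quad\omega\in\Lambda^r\CC^{2r}\otimes S_{l-d}.$$
The subbundles $E_+$ and $E_-$ are complementary away from the integral divisor $t=0$. As $\xi_+\wedge\xi_-$ is a section of $\OO_X(rd)$, it follows that
$$\xi_+\wedge\xi_-=c\,t^r,\qquad c\in\CC^*.$$

If $r=1$, then $l<d$. So $\omega=0$ and $\xi_+\wedge\xi_-=0$, a contradiction.

If $r=2$, then $\omega$ is constant. The relation $\xi_+\wedge\xi_+=0$ gives $\xi\wedge\omega=0$ and $\xi\wedge\xi=-F\,\omega\wedge\omega$. Then $cF=\xi_+\wedge\xi_-=-2F\,\omega\wedge\omega$, so $\omega\wedge\omega\neq0$. Thus $F$ is a constant multiple of $\xi\wedge\xi$, where $\xi$ takes values in the five dimensional space $\omega^\perp$.

If $r=3$, then $d=2e$ is even and $\omega=(\xi_+-\xi_-)/2t$ has degree $e$. By \eqref{lambda},
$$\lambda(\omega)=\Big(\frac{c\,t^3}{4t^2}\Big)^2=\frac{c^2}{16}F.$$
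It remains to rescale $\omega$.
\end{proof}

\subsection{Invariant bundles of rank at most seven}
In this subsection we assume that $\Pic B$ is generated by $\OO_B(1)$. Let $\varphi,\psi$ be $r\times r$ matrices with entries in $S_d$ and $\varphi\psi=\psi\varphi=F\cdot\Id$. Their cokernels are maximal Cohen--Macaulay on $B$, hence locally free. So
$$\cS=\mathrm{im}(\varphi|_B)=\ker(\psi|_B)$$
is a subbundle of $\OO_B^r$.

\begin{lemma}\label{plucker}
We have $r=2s$, where $s$ is the rank of $\cS$, and $sd$ is even. The Pl\"ucker vector of $\cS$ lifts to an element $\xi\in\Lambda^s\CC^r\otimes S_{sd/2}$, and $\xi$ is not decomposable at the general point of $\PP^3$. In particular, $s\geq2$.
\end{lemma}

\begin{proof}
Let $G=\OO_B^r/\cS$, which has the resolution
$$0\to\OO_{\PP^3}(-d)^r\xrightarrow{\ \varphi\ }\OO_{\PP^3}^r\to G\to0.$$
Let $s$ be the rank of $G$ on $B$ and write $\det G=\OO_B(l)$. We compute $\mathrm{ch}_1$ and $\mathrm{ch}_2$ of $G$ on $\PP^3$ by Grothendieck--Riemann--Roch and by the resolution. This gives
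$$2ds=rd,\qquad 2d(l-sd)=-rd^2/2.$$
Hence $r=2s$ and $l=sd/2$. The Pl\"ucker vector lifts because $S_l\to H^0(\OO_B(l))$ is onto.

Suppose that $\xi$ is decomposable everywhere. The kernel $\widetilde{\cS}\subset\OO_{\PP^3}^r$ of $v\mapsto v\wedge\xi$ is then reflexive of rank $s$. It is a subbundle near $B$, and we have exact sequences
$$0\to\widetilde{\cS}(j-2d)\to\widetilde{\cS}(j)\to\cS(j)\to0.$$
The sheaf $\cS$ is a twist of $\coker\psi$, so $H^1(\cS(j))=0$ for all $j$. Since $\widetilde{\cS}$ is reflexive, $H^1(\widetilde{\cS}(j))=0$ for $j\ll0$, and the sequences show that this holds for all $j$. Therefore the columns of $\varphi|_B$ lift to sections of $\widetilde{\cS}(d)$. As $d<\deg B$, these lifts are the columns of $\varphi$. This contradicts $\det\varphi\neq0$.

Finally, $s\neq1$ because every vector is decomposable.
\end{proof}

\begin{prop}\label{rank7}
Suppose that $\Pic B$ is generated by $\OO_B(1)$ and that $X$ has an invariant Ulrich bundle of rank $r\leq7$. Then one of the following holds.
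\begin{enumerate}
\item $r=4$ and $F$ is a sum of six squares.
\item $r=6$, $d=2e$ and $F=\lambda(\omega)+y^2$ for some $\omega\in\Lambda^3\CC^6\otimes S_e$ and $y\in S_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\varphi,\psi$ as in Lemma \ref{matrix} and $\xi$ as in Lemma \ref{plucker}. Then $r$ is $4$ or $6$.

If $r=4$, the form $\xi\wedge\xi$ has degree $2d$, vanishes on $B$, and is nonzero by Lemma \ref{plucker}. So it is a nonzero constant multiple of $F$, and (1) holds. This is a Pfaffian representation of $B$, as in \cite{B00}.

Let $r=6$. Then $d=2e$ and $\xi$ has degree $3e$. Since $\xi$ is decomposable on $B$, we have $K_\xi=FP$, where $P$ is a traceless matrix with entries in $S_d$. By Lemma \ref{plucker}, $P\neq0$.

\smallskip
\emph{Step 1: the matrix $P$ along $B$.} Near a point of $B$, choose a frame $e_1,\ldots,e_6$ of determinant one in which $\xi=\alpha+F\xi'$, with $\alpha=e_1\wedge e_2\wedge e_3$. By \eqref{K}, we have on $B$
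$$\theta(Pv)=v\wedge(\theta\lrcorner\,\alpha)\wedge\xi'+v\wedge(\theta\lrcorner\,\xi')\wedge\alpha.$$
This equals $\theta(v)\,\alpha\wedge\xi'$ when $v\in\cS$, and $-\theta(v)\,\alpha\wedge\xi'$ when $\theta$ vanishes on $\cS$. So $P$ acts on $\cS$ by a scalar $y\in H^0(\OO_B(d))=S_d$, and on $\OO_B^6/\cS$ by $-y$.

It follows that $(P-y)\varphi$, $\psi(P+y)$ and the scalar matrix $P^2-y^2$ vanish on $B$. All three have entries of degree $2d$. Hence there are constant matrices $C_1,C_2$ and a constant $c$ such that
\begin{equation}\label{P}
P-y=C_1\psi,\qquad P+y=\varphi C_2,\qquad P^2=(y^2+cF)\cdot\Id.
\end{equation}

\smallskip
\emph{Step 2: $c\neq0$.} Suppose first that $c=0$ and $y=0$. Then $P^2=0$, so $P,C_1,C_2$ have a common rank $m$ with $1\leq m\leq3$. Multiplying $\varphi C_2=C_1\psi$ by $\psi$ on the left and by $\varphi$ on the right, we get $C_2\varphi=\psi C_1$. Thus $\varphi$ and $\psi$ restrict to maps between the constant subspaces $\mathrm{im}\,C_2$ and $\mathrm{im}\,C_1$. This is a factorization of $F$ of size $m\leq3$, which Lemma \ref{plucker} excludes.

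Suppose next that $c=0$ and $y\neq0$. The traceless matrix $P$ satisfies $P^2=y^2$, so $P+y$ has rank three, and so does $C_2$. The identity $(P+y)^2=2y(P+y)$ gives $C_2\varphi C_2=2yC_2$. Choose bases of the source and target of $\varphi$ in which $C_2=\mathrm{diag}(\Id_3,0)$. In $3\times3$ blocks, we then have
$$\varphi=\begin{bmatrix}2y\,\Id&\varphi_{12}\\ \varphi_{21}&\varphi_{22}\end{bmatrix}.$$
Since $\varphi$ has rank three on $B$, there is a constant matrix $C$ with
$$2y\,\varphi_{22}-\varphi_{21}\varphi_{12}=FC.$$
The determinant of the left side is $\det\varphi$, so $C$ is invertible.

Let $h$ be an irreducible factor of $y$. The ring $S/(F)$ is factorial by the assumption on $\Pic B$, and it agrees with $S$ in degrees less than $2d$. So $h$ is prime in $S/(F)$, and hence $F$ is a prime element of the domain $S/(h)$. In that domain
$$\det\varphi_{21}\cdot\det\varphi_{12}=-F^3\det C.$$
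Therefore $\det\varphi_{21}$ is a nonzero constant times a power of $F$ there. This is impossible, since its degree $3d$ is not a multiple of $2d$.

\smallskip
\emph{Step 3: the trivector $\omega$.} Let $P$ act on $\Lambda^3\CC^6$ as a derivation. By Step 1, $P\cdot\xi=3y\xi$ on $B$. Hence
$$\omega=\frac{\frac13P\cdot\xi-y\xi}{F}$$
has polynomial entries of degree $e$. The form $y^2+cF$ is nonzero, because $c\neq0$ and $F$ is irreducible. So at a general point of $\PP^3$ we have $\lambda(\xi)=F^2(y^2+cF)\neq0$. At such a point write $\xi=\alpha+\beta$ as in \S\,\ref{trivectors}, and put $\mu=(\alpha\wedge\beta)/F$. Then $\mu^2=y^2+cF$, and $P$ acts by $\mu$ and $-\mu$ on the planes of $\alpha$ and $\beta$. Thus
$$\omega=\frac{(\mu-y)\alpha-(\mu+y)\beta}{F},\qquad
\lambda(\omega)=\Big(\frac{(\mu^2-y^2)\,\mu F}{F^2}\Big)^2=c^2(y^2+cF).$$
So $F=c^{-3}\lambda(\omega)-c^{-1}y^2$, and we obtain (2) by rescaling $\omega$ and $y$.
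\end{proof}

\subsection{The general double solid}

\begin{proof}[Proof of Theorem \ref{solid}]
We count parameters, using $\dim S_j=\binom{j+3}{3}$. First,
\begin{align*}
\dim S_{2d}-6\dim S_d&=\tfrac13(d+1)(d^2-7d-15),\\
\dim S_{4e}-20\dim S_e-\dim S_{2e}&=6e^3-8e^2-33e-20.
\end{align*}
These numbers are positive for $d\geq9$ and for $e\geq4$ respectively. So for $d\geq9$, a general $F$ has neither of the shapes in Proposition \ref{rank7}. By the Noether--Lefschetz theorem, $\Pic B$ is generated by $\OO_B(1)$ for very general $F$. Hence a very general $X$ has no invariant Ulrich bundle of rank at most seven. By Lemma \ref{matrix}, the forms for which such a bundle exists make up a constructible set, so the same holds for general $X$. Together with Theorem \ref{main}, this proves (1).

Next,
\begin{align*}
\dim S_{2d}-5\dim S_d&=\tfrac12(d+1)(d^2-3d-8),\\
\dim S_{4e}-20\dim S_e&=\tfrac13(22e^3-12e^2-88e-57).
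\end{align*}
These are positive for $d\geq5$ and for $e\geq3$ respectively. So (2) follows from Proposition \ref{rank3}.
\end{proof}

\section{Lower bounds for the rank on double covers of higher $\PP^n$}\label{sec:lower}

The following argument combines Lemma \ref{matrix} with the count of parameters for sums of squares in \cite{FOS}.

\begin{proof}[Proof of Theorem \ref{lower}]
The ratio $\dim S_{2d}/\dim S_d$ tends to $2^n$ as $d$ grows, so \eqref{large} holds for large $d$. When it holds, a general $F$ is not a sum of fewer than $2^n$ squares of forms of degree $d$.

Let $A=(a_{ij})$ be the matrix of $E$. The first diagonal entry of $A^2$ gives
$$F=a_{11}^2+\sum_{j=2}^{2r}a_{1j}a_{j1}.$$
A product of two forms of degree $d$ is a sum of two squares. So $F$ is a sum of $4r-1$ squares, and $r>2^{n-2}$.

If $E$ is invariant, the first diagonal entry of $\varphi\psi$ expresses $F$ as a sum of $r$ products. Hence $2r\geq2^n$.

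Finally, suppose that $E$ is pulled back from the quadric $t^2=Q(y)$. After a linear change of the variables $y_i$, we may assume that $Q=y_1^2+\cdots+y_m^2$. Then $F$ is a sum of $m$ squares, so $m\geq2^n$. The matrices $A_1,\ldots,A_{2^n}$ anticommute and have square $\Id$. They make $k^{2r}$ a module over the Clifford algebra on $2^n$ generators, which is the algebra of square matrices of size $2^{2^{n-1}}$. Therefore $2^{2^{n-1}}$ divides $2r$.
\end{proof}

\begin{rmk}
It is natural to ask whether $2^{2^{n-1}-1}$ is the minimal rank of all Ulrich bundles on a general complex double cover of large degree. We do not know this even for $n=3$. By Theorem \ref{charp}, the corresponding statement is false in each characteristic $p>2$ once $n$ is large. A proof for all $n$ would therefore have to use characteristic zero.
\end{rmk}

\end{document}
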